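\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ptop}{\cP_{\mathrm{top}}}
\newcommand{\Pup}{\overline{\cP}_{\mathrm{top}}}
\newcommand{\Plow}{\underline{\cP}_{\mathrm{top}}}
\newcommand{\Pvar}{\cP_{\mathrm{var}}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Generalized Thue--Morse potentials]{Generalized Thue--Morse potentials:\\
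a short proof of the variational principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the doubling map with the singular potentials
$2\log|\cos(\pi(x-c))|$. Gohlke, Kesseb\"ohmer and Schindler established a
variational principle for all real multiples of these potentials and, for
$c\neq0$, identified the pressure with the $L^q$-spectrum of the associated
Riesz product. We give a short proof of both results in full generality,
including the case of infinite pressure. The combinatorial analysis of the
binary expansion of the singularity is replaced by two elementary estimates
for points that keep a small distance from an initial piece of its forward
orbit.
\end{abstract}

\maketitle

\section{Introduction}

For a H\"older continuous potential over an expanding map, Birkhoff sums vary
by a bounded amount on each cylinder set. This fact underlies much of the
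classical thermodynamic formalism, in particular the link between the pressure
and the scaling properties of equilibrium measures; see \cite{Bow,Wal} for
background. It is lost as soon as the potential has a logarithmic singularity.
A variational principle is still available for upper semicontinuous potentials
\cite[Thm.~4.4.11]{Kel}. However, it does not cover negative multiples of the
potential, and it does not say whether the pressure can be approximated on
compact invariant sets that avoid the singularity.

A natural test case is the family $\psi^c(x)=2\log|\cos(\pi(x-c))|$ over the
doubling map. The parameter $c=1/2$ belongs to the Thue--Morse measure, whose
multifractal analysis was carried out in \cite{BGKS}. For $c\neq0$, Fan,
Schmeling and Shen \cite{FSS} expressed the Birkhoff spectrum through a
restricted variational pressure, which only admits measures supported away
from the singularity. Gohlke, Kesseb\"ohmer and Schindler
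\cite[Thms.~2.3 and 2.6]{GKS} then proved that this quantity equals a
topological pressure, and that for $c\neq 0$ it also gives the $L^q$-spectrum
of the generalized Thue--Morse measure. Gohlke, Lamprinakis and Schmeling
\cite[Sec.~3]{GLS} added that the restriction on the measures can be dropped
for negative multiples of $\psi^c$ as well. An application of this pressure
function to large deviations was given by Nicol and Schindler \cite{NS}.

The proof in \cite[Secs.~6, 7 and 9]{GKS}, to our knowledge the only one so
far, exhausts the shift space by subshifts that forbid a long prefix of the
singularity. It shows that these subshifts are mixing, analyzes how prefixes
of the singularity can overlap, and constructs rules for extending and
modifying words. This requires separate arguments for dyadic, periodic and
other positions of the singularity, and for the two signs of the multiple.

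In this note we avoid the \emph{forward orbit} of the singularity instead. At
scale $2^{-n}$, we remove from the circle small arcs around roughly the first
$n$ points of this orbit. The remaining set $G$ has two properties. First,
every point has a preimage of order $O(\log n)$ in $G$ whose weight is not too
small. Second, at preimages of $G$ the $n$th Birkhoff sum is close to its
supremum on the surrounding cylinder, provided that we allow a small
\emph{relative} error. Each property takes a few lines to prove and does not
depend on the expansion of $c$. Together they give both theorems of \cite{GKS}
mentioned above, and the addition from \cite{GLS}. Apart from basic facts on
entropy, the proof of the variational principle uses only its classical
version for continuous potentials.

The idea of pulling back points that stay away from a singular orbit is not
ours. It is modelled on the safe points and the tree pressure of
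one-dimensional dynamics, due to Przytycki \cite{Prz} and to Przytycki,
Rivera-Letelier and Smirnov \cite{PRS}; see \cite{PrzS} for a survey. Zhang
\cite{Zha} studied the tree pressure of upper semicontinuous potentials with
logarithmic poles for interval maps, under a hyperbolicity assumption and by
means of Pesin theory. What we add is Proposition~\ref{prop:good}, which
compares such preimages directly with the suprema over cylinders.

\section{Notation and main results}

Let $\T=\R/\Z$, with its usual distance $\rho$, and let $Tx=2x \bmod 1$. We
write $\cD_n$ for the partition of $\T$ into the $2^n$ intervals
$[k2^{-n},(k+1)2^{-n})$. For $I\in\cD_n$, the map $T^n\colon I\to\T$ is a
bijection, and we denote its inverse by $\tau_I$. Birkhoff sums are written as
$f_n=\sum_{k=0}^{n-1}f\circ T^k$.

\subsection{The potentials and their pressure}
Fix $c\in\T$, put $\breve c=c+1/2$, and let
\[
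 s(x)=|\cos(\pi(x-c))|=|\sin(\pi(x-\breve c))|,\qquad
 g=s^2,\qquad \psi=\psi^c=\log g .
\]
The function $s$ is Lipschitz with constant $\pi$ and satisfies
$2\rho(x,\breve c)\leq s(x)\leq1$. For $g$ we use multiplicative notation,
$g_n=\exp\psi_n=\prod_{k=0}^{n-1}g\circ T^k$. Since $g(x)+g(x+1/2)=1$, we have
\begin{equation}\label{eq:normal}
 \sum_{x\in T^{-n}z}g_n(x)=1\qquad(z\in\T,\ n\in\N).
\end{equation}
For $I\in\cD_n$ and $t\in\R$, set
\[
 M(I)=\sup_{x\in I}g_n(x)\in(0,1],\qquad Z_n(t)=\sum_{I\in\cD_n}M(I)^t .
\]
The \emph{upper} and \emph{lower topological pressure}, $\Pup(t\psi)$ and
$\Plow(t\psi)$, are the upper and lower limit of $\frac1n\log Z_n(t)$. If they
agree, their common value is denoted by $\Ptop(t\psi)$. This is the definition
of \cite{GKS}; the closed intervals used there give the same suprema because
$g_n$ is continuous.

Let $\cM_T$ be the set of $T$-invariant Borel probability measures, and let
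$\cM_{T,c}$ consist of those whose support does not contain $\breve c$. The
\emph{variational pressure} and the \emph{restricted variational pressure} are
\[
 \Pvar(t\psi)=\sup_{\nu\in\cM_T}\Bigl(h(\nu)+\int t\psi\dd\nu\Bigr),\qquad
 p_c(t)=\sup_{\nu\in\cM_{T,c}}\Bigl(h(\nu)+\int t\psi\dd\nu\Bigr),
\]
where $h$ denotes entropy and $0\cdot\psi=0$. The main result reads as follows.

\begin{theorem}\label{thm:main}
For every $c\in\T$ and $t\in\R$, the topological pressure exists in
$(-\infty,\infty]$, and
\[
 \Ptop(t\psi^c)=p_c(t)=\Pvar(t\psi^c).
\]
This common value is a convex function of $t\in\R$.
\end{theorem}

This contains \cite[Thm.~2.3]{GKS}, where the second equality is stated for
$t\geq0$ and convexity for $t>0$. The second equality for $t<0$ was first
proved in \cite{GLS}.

\subsection{The Riesz product and its $L^q$-spectrum}
The \emph{generalized Thue--Morse measure} $\mu_c$ is the weak limit of the
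probability measures $2^ng_n(x)\dd x$; see \cite{Kea} and \cite[Sec.~2.2]{GKS}.
Its \emph{$L^q$-spectrum} is
\[
 \beta_{\mu_c}(q)=\lim_{n\to\infty}\frac1{n\log2}\log\sum_{I\in\cD_n}\mu_c(I)^q ,
\]
provided that the limit exists. The same estimates give
\cite[Thm.~2.6]{GKS} at almost no extra cost.

\begin{theorem}\label{thm:Lq}
For every $c\neq0$ and $q\in\R$, the limit $\beta_{\mu_c}(q)$ exists in
$(-\infty,\infty]$ and equals $p_c(q)/\log2$.
\end{theorem}

\subsection{The special case $c=0$}
The function $g$ takes the value $1$ only at $c$. Hence $g_2(x)=1$ forces
$x=c=Tx$, that is, $c=0$. For $c\neq0$ we therefore have
$\theta:=(\max g_2)^{1/2}<1$, and grouping the factors of $g_n$ in pairs gives
\begin{equation}\label{eq:theta}
 g_n\leq\theta^{\,n-1}\qquad(n\in\N).
\end{equation}
This is the only way in which the assumption $c\neq0$ will be used. For $c=0$,
the product $g_n$ telescopes and the pressure can be computed directly.

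\subsection{Structure of the paper}
Theorem~\ref{thm:main} is proved in Section~\ref{sec:pressure}, and
Theorem~\ref{thm:Lq} in Section~\ref{sec:measure}. Both rest on
Proposition~\ref{prop:good}, whose proof is given in Section~\ref{sec:good}
and is independent of the other two sections.

\section{Comparing the topological and variational pressure}\label{sec:pressure}

Since $p_c(t)\leq\Pvar(t\psi)$ by definition, we have to show that
$\Pvar(t\psi)\leq\Plow(t\psi)$ and $\Pup(t\psi)\leq p_c(t)$. The first
inequality follows from the usual entropy estimate \cite{Bow}, combined for
$t<0$ with a cut-off as in \cite{GKS,GLS}.

\begin{prop}\label{prop:easy}
For all $c\in\T$ and $t\in\R$, we have $\Pvar(t\psi)\leq\Plow(t\psi)$.
\end{prop}

\begin{proof}
If $t\geq0$, put $f=t\psi$. If $t<0$, fix $\sigma\in(0,1)$ and put
$f=t\varphi$, where $\varphi=2\log\max\{s,\sigma\}$. In both cases there is a
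constant $B$, independent of $n$, such that
\[
 f_n\leq t\log M(I)+B\quad\text{on every } I\in\cD_n .
\]
For $t\geq0$ this is clear. For $t<0$, note that $\varphi\geq\psi$ and that
$\varphi$ is Lipschitz with constant $2\pi/\sigma$. Hence
$\psi_n(x')\leq\varphi_n(x')\leq\varphi_n(x)+2\pi/\sigma$ for all $x,x'\in I$,
and we may take $B=2\pi|t|/\sigma$.

Let $\nu\in\cM_T$. As $\cD_1$ is a generator, $nh(\nu)$ is at most the entropy
of the partition $\cD_n$. By Jensen's inequality,
\[
 n\Bigl(h(\nu)+\int f\dd\nu\Bigr)
 \leq\sum_{I\in\cD_n,\ \nu(I)>0}\nu(I)\log\frac{M(I)^t}{\nu(I)}+B
 \leq\log Z_n(t)+B .
\]
Thus $h(\nu)+\int f\dd\nu\leq\Plow(t\psi)$. If $t<0$, we finally let
$\sigma\searrow0$ and use monotone convergence.
\end{proof}

For the second inequality we need one half of the classical variational
principle \cite[Thms.~9.1 and 9.10]{Wal}. Let $X\subset\T$ be non-empty and
compact with $TX\subset X$, let $f\colon X\to\R$ be continuous, and let
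$\delta>0$. If the sets $E_k\subset X$ are $(n_k,\delta)$-separated and
$n_k\to\infty$, then
\begin{equation}\label{eq:classical}
 \sup_{\nu\in\cM_T,\ \nu(X)=1}\Bigl(h(\nu)+\int f\dd\nu\Bigr)
 \geq\limsup_{k\to\infty}\frac1{n_k}\log\sum_{x\in E_k}\exp f_{n_k}(x).
\end{equation}
Here, $(n,\delta)$-separated means that any two distinct points $x,x'$ of the
set satisfy $\rho(T^ix,T^ix')>\delta$ for some $0\leq i<n$.

\begin{lemma}\label{lem:tree}
Let $N\in\N$ and let $G\subset\T$ be non-empty and compact, with
$T^j\breve c\notin G$ for $1\leq j\leq N$. Suppose that $t\in\R$ and
$\Lambda>0$ satisfy
\[
 \sum_{x\in G\cap T^{-N}y}g_N(x)^t\geq\Lambda\qquad\text{for all } y\in G .
\]
Then $p_c(t)\geq\frac1N\log\Lambda$.
\end{lemma}

\begin{proof}
If $T^Nx\in G$, then none of the points $x,Tx,\dots,T^{N-1}x$ equals
$\breve c$. In particular, the terms of the sum are well defined. Every point
of $G$ has a $T^N$-preimage in $G$, so
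$K=\bigcap_{k\geq0}T^{-kN}G$ is non-empty by compactness. The set
$X=K\cup TK\cup\dots\cup T^{N-1}K$ is compact, satisfies $TX\subset X$, and
does not contain $\breve c$. Hence $t\psi$ is continuous on $X$, and all
invariant probability measures on $X$ belong to $\cM_{T,c}$.

Fix $y\in K$ and put $E_k=K\cap T^{-kN}y$. Then $E_{k+1}$ is the disjoint union
of the sets $G\cap T^{-N}y'$ with $y'\in E_k$, so
$\sum_{x\in E_k}g_{kN}(x)^t\geq\Lambda^k$ by induction. The orbits of two
distinct points of $E_k$ merge by time $kN$, and they are at distance $1/2$ one
step before they do. Thus $E_k$ is $(kN,1/4)$-separated, and
\eqref{eq:classical} gives the claim.
\end{proof}

We first settle the case $c=0$. The telescoping formula and the value of the
pressure are known from \cite{FSS}, and the estimate of $Z_n(t)$ is similar to
the one in \cite[Sec.~6]{GKS}.

\begin{prop}\label{prop:zero}
For $c=0$ and all $t\in\R$, we have
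$\Pup(t\psi)\leq\max\{1-2t,0\}\log2\leq p_0(t)$.
\end{prop}

\begin{proof}
For $x\neq0$ we have $g_n(x)=4^{-n}\sin^2(2^n\pi x)/\sin^2(\pi x)$. Evaluation
at the midpoint of $I\in\cD_n$ gives $M(I)\geq4^{-n}$, so
$Z_n(t)\leq2^{n(1-2t)}$ for $t\leq0$. If $I$ has distance $(k-1)2^{-n}$ from
$0$, then $M(I)\leq k^{-2}$. This is trivial for $k=1$, and otherwise follows
from $2^n|\sin(\pi x)|\geq2(k-1)\geq k$ on $I$. Each $k\leq2^{n-1}$ occurs
twice, so for $t>0$,
\[
 Z_n(t)\leq2\sum_{k=1}^{2^{n-1}}\frac{k^{1-2t}}{k}\leq2n\max\{2^{n(1-2t)},1\}.
\]
This proves the first inequality.

The point mass at $0$ shows that $p_0(t)\geq0$. Next, let $G=[1/4,3/4]$, which
does not contain $T^j\breve c=0$ for $j\geq1$. Every $y\in G$ has at least
$2^{N-1}$ preimages $x\in G$ under $T^N$, and they satisfy
$1/2\leq4^Ng_N(x)\leq2$. Lemma~\ref{lem:tree} applies with
$\Lambda=2^{N(1-2t)-1-|t|}$, and $N\to\infty$ yields $p_0(t)\geq(1-2t)\log2$.
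\end{proof}

For $c\neq0$, the sets to which we apply Lemma~\ref{lem:tree} are provided by
the next result. Its proof is postponed to Section~\ref{sec:good}.

\begin{prop}\label{prop:good}
Let $c\neq0$. There is a constant $C>0$ such that for every $n\geq2$ there are
a positive integer $\ell\leq C\log n$ and a compact set $G\subset\T$ with the
following properties.
\begin{enumerate}
\item[(a)] $T^j\breve c\notin G$ for $1\leq j\leq n+\ell$.
\item[(b)] $\sum_{x\in G\cap T^{-\ell}z}g_\ell(x)\geq1/2$ for all $z\in\T$.
\item[(c)] For all $I\in\cD_n$, $y\in G$ and $0<\eps\leq1$,
\[
 g_n(\tau_Iy)\geq\me^{-C(\log n)^2/\eps}\,M(I)^{1+\eps}.
\]
\end{enumerate}
\end{prop}

An error of the type that appears in (c) does not affect the pressure.

\begin{lemma}\label{lem:sums}
Let $0<\eps_n\to0$ and $0\leq r_n=o(n)$, and suppose that
\[
 \me^{-r_n}M(I)^{1+\eps_n}\leq m(I)\leq M(I)\qquad(I\in\cD_n,\ n\geq2).
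\]
Then, for every $t\in\R$, the sequence $\frac1n\log\sum_{I\in\cD_n}m(I)^t$ has
upper limit $\Pup(t\psi)$ and lower limit $\Plow(t\psi)$.
\end{lemma}

\begin{proof}
The sum lies between $Z_n(t)$ and $\me^{-tr_n}Z_n((1+\eps_n)t)$, in an order
that depends only on the sign of $t$. By Jensen's inequality and
$M(I)^t\leq Z_n(t)$,
\[
 2^{-\eps_nn}Z_n(t)^{1+\eps_n}\leq Z_n((1+\eps_n)t)\leq Z_n(t)^{1+\eps_n}.
\]
So our sequence lies between $\frac1n\log Z_n(t)$ and
$\frac{1+\eps_n}{n}\log Z_n(t)+o(1)$. These two sequences have the same upper
limit and the same lower limit, whether finite or not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c\neq0$ and $n\geq2$. Take $\ell$ and $G$ from
Proposition~\ref{prop:good}, and put $N=n+\ell$. By (b), the set $G$ is
non-empty. Let $y\in G$. For each $I\in\cD_n$, we apply (b) to $z=\tau_Iy$.
The sum there has at most $2^\ell$ terms, so there is a point
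$x_I\in G\cap T^{-\ell}(\tau_Iy)$ with $2^{-\ell-1}\leq g_\ell(x_I)\leq1$.
The points $x_I$ are distinct elements of $G\cap T^{-N}y$, and
$g_N(x_I)=g_\ell(x_I)\,g_n(\tau_Iy)$. Using (c) with $\eps_n=n^{-1/2}$, we get
\[
 \me^{-r_n}M(I)^{1+\eps_n}\leq g_N(x_I)\leq M(I),\qquad
 r_n=C\sqrt n\,(\log n)^2+(\ell+1)\log2=o(n).
\]
Let $m(I)$ be the lower of these two bounds if $t>0$, and the upper one if
$t\leq0$. Then $m(I)$ does not depend on $y$, and $g_N(x_I)^t\geq m(I)^t$. By
(a) and Lemma~\ref{lem:tree},
\[
 p_c(t)\geq\frac1{n+\ell}\log\sum_{I\in\cD_n}m(I)^t .
\]
Since $\ell/n\to0$, Lemma~\ref{lem:sums} gives $p_c(t)\geq\Pup(t\psi)$. For
$c=0$, this inequality is part of Proposition~\ref{prop:zero}. Together with
Proposition~\ref{prop:easy}, we obtain for all $c$ and $t$ that
\[
 p_c(t)\leq\Pvar(t\psi)\leq\Plow(t\psi)\leq\Pup(t\psi)\leq p_c(t).
\]
Finally, the lower bounds above show that $p_c>-\infty$, and $p_c$ is convex
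as a supremum of affine functions.
\end{proof}

\section{Gibbs type bounds and the $L^q$-spectrum}\label{sec:measure}

Let $\cL f(y)=\sum_{x\in T^{-1}y}g(x)f(x)$. For continuous $f$, the
substitution $y=Tx$ shows that
$\int\cL f\cdot2^ng_n\dd y=\int f\cdot2^{n+1}g_{n+1}\dd x$. Letting
$n\to\infty$, we see that $\int\cL f\dd\mu_c=\int f\dd\mu_c$, which says that
$\mu_c$ is a $g$-measure \cite{Kea}. This identity extends to bounded Borel
functions, so
\begin{equation}\label{eq:gmeasure}
 \mu_c(A)=\int\sum_{x\in A\cap T^{-n}y}g_n(x)\dd\mu_c(y)
\end{equation}
for every Borel set $A$ and $n\in\N$. For $c\neq0$, it follows from
\eqref{eq:theta} and \eqref{eq:gmeasure} that $\mu_c$ has no atoms. It
therefore makes no difference whether $\beta_{\mu_c}$ is defined with
half-open intervals or, as in \cite{GKS}, with closed ones.

\begin{prop}\label{prop:gibbs}
Let $c\neq0$ and let $C$ be as in Proposition~\ref{prop:good}. For all
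$n\geq2$, $I\in\cD_n$ and $0<\eps\leq1$,
\[
 \tfrac12\,\me^{-C(\log n)^2/\eps}\,M(I)^{1+\eps}\leq\mu_c(I)\leq M(I).
\]
\end{prop}

\begin{proof}
By \eqref{eq:gmeasure}, we have $\mu_c(I)=\int g_n(\tau_Iy)\dd\mu_c(y)$, which
gives the upper bound. Let $G$ be as in Proposition~\ref{prop:good}. By (b) and
\eqref{eq:gmeasure}, we have $\mu_c(G)\geq1/2$. The lower bound follows by
restricting the integral to $G$ and using (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lq}]
By Proposition~\ref{prop:gibbs} with $\eps=n^{-1/2}$, Lemma~\ref{lem:sums}
applies to $m(I)=\mu_c(I)$. The claim now follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
Suppose that $c\neq0$ and $p_c(t)<\infty$ for some $t<0$. Then
$M(I)^t\leq Z_n(t)$ shows that $|\log M(I)|=O(n)$, uniformly in $I\in\cD_n$.
With $\eps=n^{-1/2}\log n$, Proposition~\ref{prop:gibbs} yields
$\log\mu_c(I)=\log M(I)+O(\sqrt n\log n)$. This recovers the Gibbs type
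relation of \cite[Sec.~7.1]{GKS}. Proposition~\ref{prop:gibbs} itself needs no
assumption on the pressure.
\end{remark}

\section{Estimates away from the singular orbit}\label{sec:good}

It remains to construct the set $G$. Property (b) will hold because the removed
arcs contain only few preimages of a given point, each of small weight. For
(c), we compare the products $g_n$ factor by factor. A very small factor pays
for its own distortion through the exponent $1+\eps$, and the other factors
have summable distortion.

\begin{proof}[Proof of Proposition~\ref{prop:good}]
Let $\ell$ be the least positive integer with
$(n+\ell)\,\theta^{\ell-1}\leq1/2$. Since $\theta<1$, we have $\ell=O(\log n)$,
with a constant that depends only on $c$. The compact set
\[
 G=\bigl\{y\in\T:\rho(y,T^j\breve c)\geq2^{-\ell-1}
 \text{ for all }1\leq j\leq n+\ell\bigr\}
\]
clearly satisfies (a).

The complement of $G$ is a union of $n+\ell$ open arcs of length $2^{-\ell}$.
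Each of them contains at most one point of $T^{-\ell}z$, because these points
are spaced $2^{-\ell}$ apart. By \eqref{eq:normal} and \eqref{eq:theta}, the sum
in (b) is therefore at least $1-(n+\ell)\theta^{\ell-1}\geq1/2$.

To prove (c), let $x=\tau_Iy$ and let $x'\in I$ be arbitrary. For
$1\leq j\leq n$, put $a_j=s(T^{n-j}x)$ and $b_j=s(T^{n-j}x')$, so that
$g_n(x)=\prod_ja_j^2$ and $g_n(x')=\prod_jb_j^2$. As $s$ is Lipschitz and
$T^nx=y\in G$, we have
\[
 b_j\leq a_j+\pi2^{-j},\qquad
 a_j\geq2\rho(T^{n-j}x,\breve c)\geq2^{1-j}\rho(y,T^j\breve c)\geq2^{-j-\ell}.
\]
With $L=\ell+2$, it follows that
\begin{equation}\label{eq:ratio}
 \frac{b_j}{a_j}\leq1+\frac{\pi2^{-j}}{a_j}\leq1+\pi2^{\ell}\leq2^L .
\end{equation}
Let $J=\lceil2L/\eps\rceil$. We claim that
\begin{equation}\label{eq:factor}
 \frac{b_j^{1+\eps}}{a_j}\leq\min\bigl\{2^L,\ 1+\pi2^{J-j}\bigr\}.
\end{equation}
If $b_j\leq2^{-L/\eps}$, then $b_j^{\eps}\leq2^{-L}$, and the left-hand side is
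at most $1$ by \eqref{eq:ratio}. Otherwise
$a_j\geq2^{-L}b_j\geq2^{-L-L/\eps}\geq2^{-J}$, and \eqref{eq:factor} follows
from \eqref{eq:ratio} and $b_j\leq1$.

We now multiply over $j$, using the first bound in \eqref{eq:factor} for
$j\leq J$ and the second one for $j>J$. This gives
\[
 \frac{g_n(x')^{1+\eps}}{g_n(x)}
 \leq\Bigl(2^{LJ}\prod_{i\geq1}(1+\pi2^{-i})\Bigr)^2\leq4^{LJ}\me^{2\pi}.
\]
Since $LJ\leq3L^2/\eps$ and $L=O(\log n)$, taking the supremum over $x'\in I$
proves (c).
\end{proof}

\begin{remark}
The relative error in (c) cannot be replaced by a subexponential factor for
this set $G$. For $c=1/2$, $I=[0,2^{-n})$ and $y=2^{-\ell-1}\in G$, the bounds
$2u\leq\sin(\pi u)\leq\pi u$ on $[0,1/2]$ give
$M(I)/g_n(\tau_Iy)\geq4^{n\ell}$. Such a loss occurs only where $M(I)$ is
itself extremely small, and the exponent $1+\eps$ makes use of this.
\end{remark}

\end{document}
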